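\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{iresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Grade}{Grade}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Resolution of singularities over Pr\"ufer domains\\
and coherent domains of finite weak dimension}
\author{Claude}
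\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a local ring regular if its finitely generated ideals have finite
projective dimension. We determine the coherent domains $R\supseteq\Q$ of
finite weak dimension over which all varieties have a resolution of
singularities in this sense. They are those whose local rings are noetherian
and excellent and whose regular systems of parameters stay independent at
nearby primes; $R$ itself need not be noetherian. Regular alterations exist
for all varieties under exactly the same condition. A Pr\"ufer domain
containing $\Q$ meets it if and only if its ideals are products of radical
ideals. Over an arbitrary Pr\"ufer domain containing $\Q$ we also decide which
proper varieties can be resolved. An appendix answers a question of Knaf on
maximal regular sequences.
\end{abstract}

\section*{Introduction}

Two theorems describe the noetherian rings containing $\Q$ over which
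singularities can be resolved:
\begin{itemize}
\item resolution forces quasi-excellence (Grothendieck \cite{EGA}, 7.9.5),
\item quasi-excellence suffices (Hironaka \cite{Hir}, Temkin \cite{Tem1}).
\end{itemize}
The problem makes sense without chain conditions. Following Bertin \cite{Ber},
a local ring is \emph{regular} if each of its finitely generated ideals has
finite projective dimension, and a scheme is regular if its local rings are.
Knaf \cite{Kn} computed the weak dimension of the regular local algebras over a
Pr\"ufer domain and described the fibres of regular varieties over such a
domain. His motive was the reduction theory of function fields, where one wants
models on which Weil divisors are Cartier. Recently Lyu \cite{Lyu} has studied
the openness of the regular locus, Kunz's theorem and the cotangent complex for
the same algebras. These articles describe regular varieties. We ask here when
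they exist.

For a domain $R$, an \emph{$R$-variety} is an integral separated $R$-scheme of
finite presentation that dominates $\Spec R$. A \emph{regular alteration} of an
$R$-variety $X$ is a proper, surjective, generically finite morphism $Y\to X$
from a regular $R$-variety; it is a \emph{resolution} if it is birational.

A sequence in the maximal ideal $M$ of a local ring is \emph{independent} if
its members are linearly independent in $M/M^2$. We call $p\in\Spec R$
\emph{steady} if there are $t_1,\dots,t_h\in p$ generating $pR_p$ and
$g\in R\setminus p$ such that $(t_1,\dots,t_h)$ is independent in $R_{p'}$ for
every prime $p'$ that contains $t_1,\dots,t_h$ but not $g$. Our main result
extends both of the theorems above:

\begin{iresult}\label{main1}
For a coherent domain $R\supseteq\Q$ of finite weak dimension the following are
equivalent:
\begin{enumerate}
\item Every $R$-variety has a resolution.
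\item Every $R$-variety has a regular alteration.
\item For every $p\in\Spec R$ the ring $R_p$ is noetherian and excellent, and
$p$ is steady.
\end{enumerate}
In this case every $R$-variety is resolved by blowing up a finitely generated
ideal sheaf.
\end{iresult}

In Grothendieck's theorem the chain condition is a hypothesis. Here it is,
locally, a conclusion. Globally it may fail: non-noetherian domains with
property 3 exist in every positive dimension (Example \ref{cantor}).

In weak dimension one, property 3 singles out a class known from
multiplicative ideal theory. We call a non-zero, finitely generated ideal $J$
of a Pr\"ufer domain \emph{uniformizing} if $JR_p=pR_p$ for all primes
$p\supseteq J$. The ideal $J=R$ is allowed.

\begin{iresult}\label{main2}
For a Pr\"ufer domain $R\supseteq\Q$ the following are equivalent:
\begin{enumerate}
\item Every $R$-variety has a resolution.
\item For every $a\in R\setminus0$ the conic $xy=az^2$ has a regular
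alteration.
\item For every $a\in R\setminus0$ the ideal $\Rad(aR)$ is uniformizing.
\item Every proper ideal of $R$ is a product of radical ideals.
\end{enumerate}
\end{iresult}

Over the remaining Pr\"ufer domains some varieties can be resolved and others
cannot. For proper varieties the only obstruction is bad reduction:

\begin{iresult}\label{main3}
Let $R\supseteq\Q$ be a Pr\"ufer domain. A proper $R$-variety $X$ has a
resolution if and only if there are a uniformizing ideal $J$ and, over
$U:=\Spec R\setminus V(J)$, a proper birational morphism $Y_U\to X_U$ from an
integral smooth $U$-scheme. Every such morphism extends to a resolution of $X$,
and every resolution arises in this way.
\end{iresult}

Thus over a valuation domain whose maximal ideal is not principal, a proper
regular variety is smooth. The positive desingularization theorems known over
general valuation domains, such as those of \cite{ATW}, aim at log smooth
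models. Theorem \ref{main3} shows that they cannot be improved to give regular
ones.

Our last result holds in every characteristic. It answers the question in
Remark 2.8 of \cite{Kn}.

\begin{iresult}\label{main4}
In a regular localization $O=A_q$ of a finitely generated, flat algebra $A$
over a Pr\"ufer domain, every maximal regular sequence has length $\wdim O$.
\end{iresult}

Theorems \ref{main1}--\ref{main3} are proved in equal characteristic zero only,
and they use noetherian resolution as an input. The other problem mentioned in
\cite{Kn} (Remark 2.4), whether every coherent local ring $O$ of finite weak
dimension contains a regular sequence of length $\wdim O$, remains open.

\smallskip\noindent\textbf{Guide for the reader}

Section 1 shows that a regular point is always cut out by independent
equations, and compares a regular scheme with its base change to a completion.
Theorem \ref{main1} is proved in Section 2. Section 3 contains the proofs of
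Theorems \ref{main2} and \ref{main3} and two examples. Theorem \ref{main4} is
proved in the appendix.

\smallskip\noindent\textbf{Conventions:} Rings are commutative, and outside
Subsection \ref{ss:recall} and the appendix they contain $\Q$. A local ring
$(O,M)$ need not be noetherian or coherent. Its \textbf{embedding dimension} is
$\dim_{O/M}M/M^2$, and $\wh O:=\varprojlim O/M^n$. The maximal ideal of
$\cO_{Y,y}$ is denoted by $M_y$.

\section{Independent sequences}

After collecting the results that we quote, we study the equations of a regular
local ring. Theorem \ref{equations} requires no coherence. This matters because
polynomial rings over coherent rings need not be coherent.

\subsection{Known results}\label{ss:recall}

From \cite{Kn} (Theorems 1, 3, 2.1 and Subsection 1.4, Section 3) we take:
\begin{itemize}
\item[(K1)] Let $O$ be a coherent local ring of finite weak dimension. An
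independent sequence of length $c$ generates a prime $q$ such that $O/q$ is
regular and $\wdim O_q=c$. The embedding dimension of $O$ is at most $\wdim O$.
\item[(K2)] A finitely generated, flat algebra $A$ over a Pr\"ufer domain is
finitely presented and coherent. If $A$ is a domain, its fibres are
equidimensional of a common dimension. A localization $A_q$ is regular if and
only if $\wdim A_q<\infty$, and this holds if its fibre ring is regular. In the
regular case $\wdim A_q$ is the dimension of the fibre ring if $q$ lies over
$0$, and exceeds it by one otherwise; moreover $qA_q$ contains a regular
sequence of length $\wdim A_q$.
\end{itemize}

For $I=(f_1,\dots,f_m)$ the inequality $\Grade I\ge n$ means that the Koszul
cohomology of $f_1,\dots,f_m$ vanishes in degrees less than $n$. For other
ideals one takes the supremum over the finitely generated subideals.
\begin{itemize}
\item[(G1)] A coherent regular local ring $(O,M)$ satisfies $\wdim O=\Grade M$
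(see \cite{Kn}, Subsection 1.1).
\item[(G2)] Over any ring, a complex $0\to F_s\to\dots\to F_0$ of finite free
modules is acyclic if and only if, for each $i\ge1$, the $r_i$-minors of
$F_i\to F_{i-1}$ generate an ideal of $\Grade\ge i$. Here
$r_i=\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}F_j$ (\cite{BH}, Thm.~9.1.6).
\end{itemize}

Noetherian resolution is used in the following form (\cite{Tem1}, \cite{Tem2}):
\begin{itemize}
\item[(H)] A reduced, noetherian, quasi-excellent $\Q$-scheme has a regular
blow-up whose centre lies in the singular locus.
\end{itemize}

A quasi-compact separated scheme is compact, Hausdorff and totally disconnected
in its constructible topology, and morphisms are continuous for it. The closed
sets of this topology are called \textbf{pro-constructible}. The Zariski
closure of such a set consists of the specializations of its points
(\cite{EGA}, 1.9 and 1.10). This has two consequences:
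\begin{itemize}
\item[(T1)] A set that is open in the constructible topology and stable under
generization is Zariski open.
\item[(T2)] Let $\Sigma,H\subseteq\Spec R$ be pro-constructible, and assume
that no prime in $H$ contains a prime in $\Sigma$. Then some finitely generated
ideal $I$ satisfies $\Sigma\subseteq V(I)$ and $V(I)\cap H=\emptyset$.
\end{itemize}

\subsection{The equations of a regular point}

\begin{theorem}\label{equations}
Let $\pi:(Q,N)\to(O,M)$ be a surjection of local rings with kernel $I$. If $O$
is regular, then $I\cap N^2=NI$.
\end{theorem}

This is a form of the vanishing of the second Andr\'e--Quillen homology of the
residue field; compare \cite{And} and, for non-noetherian rings, \cite{ABM}. We
give a direct proof using Gulliksen's derivations \cite{GL}.

\begin{proof}
Let $k=O/M$ and suppose $f\in(I\cap N^2)\setminus NI$. Choose a $Q$-linear map
$\varphi:I\to k$ with $\varphi(f)=1$. Write $f=\sum_{i=1}^ra_ib_i$ with
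$a_i,b_i\in N$, and extend $a_1,\dots,a_r$ to a generating family $(a_i)$ of
$N$. Let $E$ be the Koszul complex over $O$ with $\partial e_i=\pi(a_i)$. The
rule
\[
\psi\Bigl(\sum\pi(c_i)e_i\Bigr):=\varphi\Bigl(\sum c_ia_i\Bigr)
\]
defines an $O$-linear map from the $1$-cycles of $E$ to $k$ that kills
boundaries. The cycle $z_0:=\sum_{i=1}^r\pi(b_i)e_i$ has $\psi(z_0)=1$.

Adjoin to $E$ a variable $T_z$ of degree $2$ with $\partial T_z=z$ for every
$1$-cycle $z$. Continue in higher degrees to obtain a free graded-commutative
differential $O$-algebra $F$ that resolves $k$.

We construct an $O$-linear derivation $\theta$ of $F$ of degree $-2$ that
commutes with $\partial$. Put $\theta(E)=0$ and let $\theta(T_z)\in O$ be a
lift of $\psi(z)$. For a variable $S$ of degree $3$ write
$\partial S=\sum c_zT_z+w$ with $w\in E_2$. Then $\sum c_zz$ is a boundary in
$E$, so $\theta(\partial S)\in M=\partial F_1$. For a variable $S$ of higher
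degree, $\theta(\partial S)$ is by induction a cycle of positive degree. In
both cases we can choose $\theta(S)$ with
$\partial\theta(S)=\theta(\partial S)$.

Put $T:=T_{z_0}$. As $z_0\in MF$, each power $T^n$ is a cycle in $F\otimes k$.
It is not a boundary, because $\theta^n$ maps it to $n!\ne0$ in
$H_0(F\otimes k)=k$.

Let $\fa:=(\pi(a_1),\dots,\pi(a_r))$. Extend the subalgebra generated by
$e_1,\dots,e_r,T$ to a free algebra resolution $F'$ of $O/\fa$. Its inclusion
into $F$ extends to $F'$, since $F$ is acyclic in positive degrees. Hence $T^n$
defines a non-zero class in $\Tor^O_{2n}(O/\fa,k)$ for every $n$. This
contradicts the regularity of $O$.
\end{proof}

Let $Y$ be a scheme of finite type over a ring $R$, and let $y\in Y$ lie over
$p$. A \textbf{chart} at $y$ is an affine neighbourhood $\Spec B/\fP$ with
$B=R[x_1,\dots,x_s]$. We regard $y$ as a prime of $B$. Theorem \ref{equations}
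and Nakayama's lemma give:

\begin{corollary}\label{chart}
If $\cO_{Y,y}$ is regular and $\fP B_y$ is finitely generated, then $\fP B_y$
is generated by an independent sequence $f=(f_1,\dots,f_c)$.
\end{corollary}

Let $M$, $N$ and $\overline N$ be the maximal ideals of $R_p$, of $B_y$ and of
the fibre ring $B_y/pB_y$. The ring $R_p/M^2$ has a coefficient field, so the
sequence
\begin{equation}\label{cotangent}
0\to(M/M^2)\otimes\kappa(y)\to N/N^2\to\overline N/\overline N^2\to0
\end{equation}
is exact. In characteristic zero, a sequence $f$ is independent in the fibre
ring if and only if its Jacobian matrix has rank $c$ at $y$. If this holds for
generators of $\fP B_y$ and $Y$ is finitely presented, then $Y$ is smooth over
$R$ at $y$.

\subsection{Completion}

\begin{proposition}\label{completion}
Let $(O,M)$ be a regular local ring of finite embedding dimension $e$ with
residue field $k$. Then $\wh O\cong k[[T_1,\dots,T_e]]$ and
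$\wh O/\wh M^n=O/M^n$ for all $n$. In particular $P:=\bigcap_nM^n$ is prime.
\end{proposition}

\begin{proof}
Compatible coefficient fields and a basis of $M/M^2$ give compatible
surjections $A_n:=k[T]/(T)^n\to O/M^n$. They are bijective for $n\le2$. Let
$n\ge3$ and assume bijectivity for $n-1$. The kernel $L$ of $A_n\to O/M^n$ then
lies in $(T)^{n-1}A_n$.

Consider the local ring $Q:=O\times_{O/M^n}A_n$ with maximal ideal $N$. The
kernel $0\times L$ of $Q\to O$ is annihilated by $N$. Let $F\in L$. Since $N$
maps onto $(T)A_n$, there is an element $(u,F)\in N^2$, and $u\in M^n$. Since
$N$ maps onto $M$ and $(T)^nA_n=0$, we have $(u,0)\in N^n$. So $(0,F)\in N^2$,
and Theorem \ref{equations} gives $F=0$.
\end{proof}

Keep this ring $O$. Let $Y$ be a regular $O$-scheme of finite presentation, and
put $\wh Y:=Y\times_O\wh O$. The closed fibres of $Y$ and $\wh Y$ coincide. Let
$y$ be a point of this fibre, choose a chart and equations $f$ as in Corollary
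\ref{chart}, and put $\wh B:=\wh O[x_1,\dots,x_s]$. The rings $B_y$ and
$\wh B_y$ have the same quotients by the powers of their maximal ideals. Hence
$f$ is part of a regular system of parameters of the noetherian regular ring
$\wh B_y$. This proves:

\begin{lemma}\label{basechange}
The ring $\cO_{\wh Y,y}$ is regular and has the same completion as $\cO_{Y,y}$.
For every generization $z\in\wh Y$ of $y$ the sequence $f$ is independent in
$\wh B_z$.
\end{lemma}

\begin{proposition}\label{smooth}
If $Y$ is moreover proper over $O$, then $Y\times_OO_P$ is smooth over $O_P$.
\end{proposition}

\begin{proof}
The generic point of $\Spec\wh O$ lies over $P$. A point $z_0\in Y$ over $P$ is
therefore the image of a point $z$ in the generic fibre of $\wh Y$. By
properness $z$ specializes to a point $y$ of the closed fibre. The equations
$f$ at $y$ are independent in $\wh B_z$, which is a localization of a
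polynomial ring over $\Frac\wh O$. So their Jacobian has full rank at $z$, and
hence at $z_0$. Thus $Y\times_OO_P$ is smooth along its closed fibre. Being
proper, it is smooth.
\end{proof}

\subsection{Steady primes}

Call a domain $R$ \textbf{admissible} if it is a Pr\"ufer domain or if all of
its local rings are noetherian and regular. In both cases the local rings of
$B=R[x_1,\dots,x_s]$ are coherent of finite weak dimension, so (K1) applies to
them. If $Y$ is integral, of finite type and dominant over $R$, the ideals
$\fP B_y$ are finitely generated. By Corollary \ref{chart} and (K1), the point
$y$ is then regular if and only if $\fP B_y$ is generated by an independent
sequence. The length of this sequence is $\wdim B_\fP=\height\fP$.

If $p$ is steady, then every minimal system of generators of $pR_p$ taken from
$R$ satisfies the condition in the definition, for a suitable $g$. Indeed two
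such systems differ by a matrix that is invertible near $p$.

\begin{lemma}\label{ascent}
A prime $y$ of $B$ that lies over a steady prime $p$ is steady.
\end{lemma}

\begin{proof}
Let $t$ and $g$ be as in the definition for $p$. Let $u_1,\dots,u_r\in B$ give
a regular system of parameters of $B_y/pB_y$, and let $\delta\notin y$ be an
$r$-minor of their Jacobian. Then $(t,u)$ generates $yB_y$. By
(\ref{cotangent}) it is independent at every point of $V(t,u)\cap D(g\delta)$.
\end{proof}

Steadiness and the spreading of regularity imply each other:

\begin{proposition}\label{open}
Let $R$ be admissible and let $Y$ be an integral, dominant $R$-scheme of finite
type. A regular point $y\in Y$ over a steady prime has a neighbourhood in the
constructible topology that consists of regular points.
\end{proposition}

\begin{proof}
Choose an independent sequence $f$ in $\fP$ that generates $\fP B_y$, and
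extend it to a minimal system of generators $(f,u)$ of $yB_y$. By Lemma
\ref{ascent} there is $\delta\notin y$ such that $f$ is independent at every
$y'\in Y\cap V(f,u)\cap D(\delta)$. By (K1) the ideal $fB_{y'}$ is a prime
contained in $\fP B_{y'}$. These two primes become equal in $B_\fP$, so they
are equal. Hence $y'$ is regular.
\end{proof}

\begin{proposition}\label{steady}
Let $R$ be admissible, let $Y$ be a regular $R$-variety and let $y\in Y$ lie
over $p$. Assume that $pR_p$ is generated by an independent sequence
$t=(t_1,\dots,t_h)$ in $R$ and that all $t_i$ lie in $M_y^2$. Then $p$ is
steady.
\end{proposition}

\begin{proof}
Take a chart and independent equations $f$ at $y$. By assumption
\begin{equation}\label{matrix}
t\equiv Af\pmod{N^2}
\end{equation}
for an $h\times c$ matrix $A$ over $B_y$. By (\ref{cotangent}) the sequence $t$
is independent in $B_y$, so some $h$-minor of $A$ is a unit. Choose a finitely
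generated ideal $\fa$ with $\fP\subseteq\fa\subseteq y$ and an element
$\delta\in B\setminus y$ such that over $B[1/\delta]$ the following hold: $f$
generates $\fP$, the matrix $A$ is defined and has an invertible $h$-minor, and
$t\equiv Af$ modulo $\fa^2$.

Let $y'\in Z:=V(\fa)\cap D(\delta)$. Since $y'$ is regular, $\fP B_{y'}$ is
generated by an independent sequence of length $\height\fP=c$. So $f$ is
independent in $B_{y'}$. Therefore $t$ is independent in $B_{y'}$, and a
fortiori in $R_{y'\cap R}$.

By Chevalley's theorem the image of $Z$ in $\Spec R$ is constructible. It
contains $p$, and hence a set $V(\fb)\cap D(g)$ with $\fb\subseteq p$ finitely
generated and $g\notin p$. After changing $g$ we have $\fb\subseteq tR[1/g]$,
so the image contains $V(t)\cap D(g)$.
\end{proof}

\section{Resolution over coherent domains}

This section proves Theorem \ref{main1}. The implication $1\Rightarrow2$ is
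trivial. The implication $2\Rightarrow3$ has three steps. Conics show that
regular local rings embed into their completions (Subsection \ref{ss:conics}).
Applied on an auxiliary variety, this shows that the completion of $R_p$ is
flat (Subsection \ref{ss:chain}). Products of conics then give steadiness and
excellence (Subsection \ref{ss:excellent}). Resolutions are constructed in
Subsection \ref{ss:construct}.

\subsection{Conics}\label{ss:conics}

For a domain $A$ and $a\in A\setminus0$ let $C_a\subset\mathbb P^2_A$ be the
conic $xy=az^2$. It is flat over $A$ and its generic fibre is a projective
line. So $C_a$, and any finite product of such conics, is a proper $A$-variety.
We put $u=x/z$ and $v=y/z$, so that $uv=a$.

\begin{lemma}\label{conic}
Let $(O,M)$ be a local domain and $a\in M\setminus0$. Let $Y\to C_a$ be proper,
surjective and generically finite with $Y$ integral. Then $Y$ is not smooth
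over $O$.
\end{lemma}

\begin{proof}
Suppose that it is. After base change to a valuation ring of $K:=\Frac O$
dominating $O$, we may assume that $O$ is a valuation domain. The scheme $Y$
stays integral, as it is flat and its generic fibre is unchanged. Let $\nu$ be
the valuation and $\Gamma$ its value group. Order $\Gamma\times\mathbb Z$
lexicographically and define a valuation of $K(u)$ by
\[
w\Bigl(\sum c_iu^i\Bigr):=\min_i(\nu(c_i),i).
\]
Then $w(u)>0$, $w(v)>0$ and $w(u)\notin\Gamma\times0$. Extend $w$ to the
function field of $Y$, and let $O'$ be the local ring of its centre on $Y$.
This ring dominates $O$ and contains $u$ and $v$.

By smoothness $\eta:=MO'$ is prime, and $O'_\eta$ is a localization of an
\'etale algebra over a Gauss extension of $O$. It is therefore a valuation
domain with value group $\Gamma$ (\cite{Sta}, Tag 0ASJ). Choose $c\in O$ such
that $u/c$ is a unit of $O'_\eta$, and put $c':=a/c$. Then $c'\in O$ and
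$v/c'=(u/c)^{-1}$.

Every $g\in O'\setminus\eta$ is a non-zero-divisor on $O'/\eta$, so $O'/gO'$ is
flat over $O$ (\cite{EGA}, 11.3.7). Hence $g$ is a non-zero-divisor modulo $c$
and modulo $c'$. It follows that $u/c$ and $v/c'$ lie in $O'$. So $u/c$ is a
unit of $O'$ and $w(u)=w(c)$, a contradiction.
\end{proof}

\begin{corollary}\label{separated}
Let $A$ be a domain over which every conic $C_a$ has a regular alteration. If
$O=A_p$ is regular of finite embedding dimension, then $O\to\wh O$ is
injective.
\end{corollary}

\begin{proof}
Otherwise the kernel $P$ contains some $a\in A\setminus0$. A regular alteration
of $C_a$ becomes smooth over $O_P$ by Proposition \ref{smooth}. This
contradicts Lemma \ref{conic}.
\end{proof}

\subsection{The chain condition}\label{ss:chain}

In this subsection and the next, $R$ is a coherent domain of finite weak
dimension over which every variety has a regular alteration. Let $(O,M)$ be a
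localization $R_p$. By (K1) its embedding dimension $e$ is finite, so $\wh O$
is a noetherian regular ring of dimension $e$.

\begin{proposition}\label{grade}
Every finitely generated ideal $I\subseteq M$ satisfies
$\height I\wh O\ge\Grade I$.
\end{proposition}

\begin{proof}
Let $\Grade I\ge n\ge1$ and choose generators $a_1,\dots,a_m\in R\setminus0$.
Their Koszul cohomology over $R$ is finitely generated, by coherence. So they
generate an ideal of $\Grade\ge n$ in $R[1/g]$ for some $g\notin p$. Put
\[
X:=\Spec R[1/g][x_{ij}]\Big/\Bigl(\sum_{j=1}^ma_jx_{ij}\;:\;1\le i\le n-1\Bigr).
\]

\textbf{Claim:} $X$ is an $R$-variety whose generic fibre has dimension
$d:=(m-1)(n-1)$.

This is Hochster's grade reduction \cite{Hoc}. Let $A\supseteq R$ be a domain
in which $(a_1,\dots,a_m)$ has $\Grade\ge l\ge2$, and put
$A':=A[x_1,\dots,x_m]/(\sum a_jx_j)$. In $A'$ the ideal has
$\Grade\ge l-1\ge1$. So $A'$ embeds into $\prod_jA'[1/a_j]$. Each factor is a
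polynomial ring over $A[1/a_j]$. Hence $A'$ is torsion free over $A$ and embeds
into $A'\otimes_A\Frac A$, a polynomial ring in $m-1$ variables. Applying this
$n-1$ times proves the claim.

Let $Y\to X$ be a regular alteration, and let $\wh Y\to\wh X$ be its base
change to $\wh O$. Let $q\supseteq I\wh O$ be a prime of height $h$. The scheme
$\wh X$ contains the affine space of dimension $m(n-1)$ over $\wh O/q$. This
space contains a chain of specializations of length $e-h+m(n-1)$ that ends in
the closed fibre. As $\wh Y\to\wh X$ is closed and surjective, the chain lifts
to $\wh Y$. Let $y$ be the last point of the lift. Since $a_1$ vanishes at all
points of the chain,
\begin{equation}\label{lower}
\dim\cO_{\wh Y,y}/(a_1)\ge e-h+m(n-1).
\end{equation}

In a chart with $s$ variables, $Y$ is defined near $y$ by $c$ equations that
are independent in $\wh B_y$. The generic fibre of $Y$ has dimension $d$, so
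$c\ge s-d$. Thus $\cO_{\wh Y,y}$ is a regular domain of dimension at most
$e+s-c\le e+d$.

Conics over an affine open subset of $Y$ are $R$-varieties, and $\cO_{Y,y}$ has
finite embedding dimension. So Corollary \ref{separated} applies to
$\cO_{Y,y}$. Together with Lemma \ref{basechange} it shows that $a_1\ne0$ in
$\cO_{\wh Y,y}$. Consequently
\[
\dim\cO_{\wh Y,y}/(a_1)\le e+d-1=e-n+m(n-1).
\]
Comparison with (\ref{lower}) gives $h\ge n$.
\end{proof}

\begin{corollary}\label{noetherian}
The ring $O$ is noetherian. In particular $R$ is admissible.
\end{corollary}

\begin{proof}
For a finitely generated ideal $\fa$ of $O$, the module $O/\fa$ has a finite
resolution by finite free modules. By (G2) and Proposition \ref{grade} this
resolution stays acyclic over the Cohen--Macaulay ring $\wh O$. Hence
$\Tor_1^O(O/\fa,\wh O)=0$, and $\wh O$ is faithfully flat over $O$. The chain
condition descends from $\wh O$ to $O$.
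\end{proof}

\subsection{Steadiness and excellence}\label{ss:excellent}

\begin{proof}[Proof of $2\Rightarrow3$ in Theorem \ref{main1}]
Let $p\in\Spec R$ and let $t_1,\dots,t_h\in R$ be a regular system of
parameters of $R_p$. Choose a regular alteration
\[
Y\to C_{t_1}\times_R\dots\times_RC_{t_h},
\]
and a point $y\in Y$ over $p$ at which the coordinates $u_i,v_i$ of all the
conics vanish. Then $t_i=u_iv_i\in M_y^2$. So $p$ is steady by Proposition
\ref{steady}.

Now let $O$ be the localization of $R$ at a prime containing $p$, and let
$q\in\Spec\wh O$ lie over $p$. Choose $z\in Y\times_R\wh O$ over $y$ and $q$.
As $Y$ is proper, $z$ specializes to a point of the closed fibre. Take a chart
and independent equations $f$ at that point. They also generate $\fP B_y$, so a
congruence (\ref{matrix}) holds in $B_y$ with a matrix that has an invertible
$h$-minor. By Lemma \ref{basechange} the sequence $f$ is independent in
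$\wh B_z$. Hence $t$ is independent in $\wh B_z$, and so in $\wh O_q$. Thus
$\wh O_q/p\wh O_q$ is regular.

All fibres of $O\to\wh O$ are therefore regular, and in characteristic zero
they are geometrically regular. A noetherian regular local ring with this
property is excellent (\cite{EGA}, 7.8.3).
\end{proof}

\subsection{Construction of resolutions}\label{ss:construct}

As in \cite{Tem1}, we resolve over the generic points of the bad locus and then
pass to higher codimension. In our situation there may be infinitely many such
points. They form a compact space, and the next lemma treats all of them with a
single blow-up.

\begin{lemma}\label{patching}
Let $R$ be admissible and let $Y$ be an integral, separated, dominant
$R$-scheme of finite type. Let $I\ne0$ be a finitely generated ideal of $R$,
and let $T$ be a pro-constructible set of steady primes that are minimal over
$I$. Assume that for each $p\in T$ some finitely generated ideal sheaf on
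$Y\times_RR_p$ contains a power of $I$ and has a blow-up that is regular at all
points over $p$. Then some finitely generated ideal sheaf on $Y$ contains a
power of $I$ and has a blow-up that is regular at all points over $T$.
\end{lemma}

\begin{proof}
Extend the ideal sheaf given for $p$ to a finitely generated ideal sheaf on $Y$
that contains a power of $I$. By Proposition \ref{open}, the non-regular points
over $T$ of its blow-up form a pro-constructible set. Its image in $T$ is
pro-constructible and misses $p$.

By compactness we obtain a partition $T=T_1\cup\dots\cup T_r$ into
pro-constructible sets, an integer $m$, and finitely generated ideal sheaves
$\cI_j\supseteq I^m\cO_Y$ such that the blow-up in $\cI_j$ is regular at all
points over $T_j$.

There are no inclusions between distinct primes of $T$. So (T2) gives finitely
generated ideals $\fa_j$ with $V(\fa_j)\cap T=T_j$. Each $p\in T_j$ is minimal
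over $I$, whence $\fa_j^nR_p\subseteq I^mR_p$ for some $n$. This condition is
open in $p$, so one $n$ serves for all $j$ and all $p\in T_j$. Put
\[
\cI:=\prod_{j=1}^r(\cI_j+\fa_j^n\cO_Y).
\]
This ideal sheaf contains $I^{mr}$. For $p\in T_j$ it coincides with $\cI_j$ on
$Y\times_RR_p$.
\end{proof}

A blow-up over a non-noetherian ring is in general only of finite type. Finite
presentation is recovered at the end of the process:

\begin{lemma}\label{fp}
Assume that the local rings of the domain $R$ are noetherian and regular and
that all primes are steady. A regular, integral, separated, dominant $R$-scheme
of finite type is of finite presentation.
\end{lemma}

\begin{proof}
Take a chart at a point $y$ and an independent sequence $f$ in $\fP$ that
generates $\fP B_y$. There is $a\in R\setminus0$ such that $\fP B[1/a]$ is
finitely generated (\cite{Sta}, Tag 051T). Hence for some $\delta\notin y$ the
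sequence $f$ generates $\fP B[1/a\delta]$. Let $\Omega$ be the set of
$z\in V(f)$ such that $f$ is independent in $B_z$ and $a\notin fB_z$. It
contains $y$ and is stable under generization in $V(f)$.

Let $z\in\Omega$, and extend $f$ to a regular system of parameters $(f,u)$ of
$B_z$. Then $a\equiv F(u)$ modulo $f$, where $F$ is a form over $B_z$ with at
least one unit coefficient. This congruence spreads to a neighbourhood of $z$.
By Lemma \ref{ascent}, $(f,u)$ is independent at all points $z'\in V(f,u)$ near
$z$. At these points $F(u)$ has a non-zero initial form in the regular ring
$B_{z'}/fB_{z'}$, so $z'\in\Omega$. Thus $\Omega$ is open in $V(f)$ by (T1).

For $z\in\Omega\cap D(\delta)$ the ideal $fB_z$ is prime and does not contain
$a\delta$. It therefore equals $\fP B_z$. So $f$ generates $\fP$ near $y$.
\end{proof}

\begin{proof}[Proof of $3\Rightarrow1$ in Theorem \ref{main1}]
The local rings of $R$ are noetherian and regular of dimension at most
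$\wdim R$. Let $H_c$ be the set of primes of height at most $c$. By steadiness,
a prime of height $h$ has a constructible neighbourhood that consists of primes
of height at least $h$. So $H_c$ is pro-constructible.

Given an $R$-variety $X$, we construct blow-ups $\dots\to Y_1\to Y_0\to X$ in
non-zero, finitely generated ideal sheaves such that $Y_c$ is regular at all
points over $H_c$. To obtain $Y_0$, apply (H) to the generic fibre and extend
the ideal sheaf to $X$.

Assume that $Y_c$ is given, and let $\Sigma\subseteq\Spec R$ be the image of
its non-regular locus. It is pro-constructible by Proposition \ref{open}, and
it consists of primes of height greater than $c$. By (T2) there is a finitely
generated ideal $I$ with $\Sigma\subseteq V(I)$ and $V(I)\cap H_c=\emptyset$.
The set $T:=V(I)\cap H_{c+1}$ is pro-constructible, and its members are minimal
over $I$.

For $p\in T$ the scheme $Y_c\times_RR_p$ is noetherian and excellent, and it is
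regular outside its closed fibre. By (H) it is resolved by blowing up an ideal
sheaf that contains a power of $I$. Lemma \ref{patching} yields a blow-up
$Y_{c+1}\to Y_c$ that is regular over $T$ and is an isomorphism outside $V(I)$.
It is therefore regular over $H_{c+1}$.

For $c=\wdim R$ the scheme $Y_c$ is regular. By Lemma \ref{fp} it is an
$R$-variety. Finally, a composition of blow-ups in finitely generated ideal
sheaves is again such a blow-up (\cite{Sta}, Tag 080B).
\end{proof}

\section{Varieties over Pr\"ufer domains}

Let $R\supseteq\Q$ be a Pr\"ufer domain. By (K2) an integral, separated,
dominant $R$-scheme of finite type is an $R$-variety, and a smooth $R$-scheme
is regular. Every prime containing a uniformizing ideal $J$ is minimal over
$J$, and hence maximal. It is also steady, because $J$ is locally principal. We
begin with the necessity in Theorem \ref{main3}.

\begin{theorem}\label{bad}
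The set $\Sigma$ of primes over which a proper regular $R$-variety $Y$ is not
smooth equals $V(J)$ for a uniformizing ideal $J$.
\end{theorem}

\begin{proof}
The variety $Y$ is flat with equidimensional fibres, so its non-smooth locus is
defined by a Fitting ideal of $\Omega_{Y/R}$. Hence $\Sigma$ is closed and
constructible, say $\Sigma=V(I)$ with $I$ finitely generated. The generic fibre
is smooth, so $I\ne0$.

Let $p\in\Sigma$ and $M:=pR_p$. By Proposition \ref{smooth}, $Y$ is smooth over
$(R_p)_P$, where $P=\bigcap M^n$. In particular $M\ne M^2$, so $M=tR_p$ for
some $t\in R$. Every non-maximal prime of $R_p$ lies in $P$. Thus $p$ is
minimal over $I$.

Let $y$ be a non-smooth point over $p$, with independent equations $f$. They
are dependent in the fibre ring. By (\ref{cotangent}) the class of $t$ in
$N/N^2$ then lies in their span, that is $t\in M_y^2$. So $p$ is steady by
Proposition \ref{steady}.

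Choose $m$ and $g\notin p$ such that $t^mR[1/g]\subseteq IR[1/g]\subseteq
tR[1/g]$ and $t$ is independent at all $p'\in V(t)\cap D(g)$. An independent
element of a valuation domain generates the maximal ideal. Hence $tR[1/g]$ is
radical and equals $\Rad(I)R[1/g]$. So $J:=\Rad I$ is principal on the members
of an open cover of $\Spec R$. It is thus finitely generated, and it is
uniformizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{bad} every resolution is smooth outside a uniformizing ideal.
Conversely let $J$ and $Y_U\to X_U$ be given. By Nagata's compactification
theorem \cite{Con} there is a proper birational morphism $Y\to X$ of
$R$-varieties that restricts to $Y_U$ over $U$. It suffices to verify the
hypothesis of Lemma \ref{patching} for $Y$, $I=J$ and $T=V(J)$.

Let $p\in V(J)$, $S:=R_p$, $JS=tS$ and $P:=\bigcap t^nS$. Then $D:=S/P$ is a
discrete valuation ring of characteristic zero, and hence excellent. The scheme
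$Y_D$ is flat over $D$. Its generic fibre is smooth, since $P\cap R\in U$. So
$Y_D$ is reduced, and (H) gives an ideal sheaf $\overline\cI$ that contains
some $t^m$ and has a regular blow-up $Z$.

As $P\subseteq t^mS$, the preimage $\cI\subseteq\cO_{Y_S}$ of $\overline\cI$ is
finitely generated. Let $Y'$ be the blow-up of $Y_S$ in $\cI$. It is flat over
$S$. So $Y'_D$ is flat over $D$, and it contains $Z$ as a closed subscheme with
the same generic fibre. Hence $Y'_D=Z$.

Take a chart of $Y'$ at a point $y$ over $p$. By flatness $\fP B_y/P\fP B_y$ is
the ideal of $Z$ in $B_y/PB_y$. This ideal is generated by an independent
sequence. A lift of the sequence to $\fP B_y$ is independent, and it generates
by Nakayama's lemma. So $y$ is regular by (K1).
\end{proof}

\begin{corollary}\label{conics}
For $a\in R\setminus0$ the following are equivalent: $C_a$ has a resolution;
$C_a$ has a regular alteration; $\Rad(aR)$ is uniformizing.
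\end{corollary}

\begin{proof}
A regular alteration is smooth outside a uniformizing ideal $J$. Lemma
\ref{conic} gives $V(a)\subseteq V(J)$. So $J+aR$ is uniformizing and equals
$\Rad(aR)$. Conversely $C_a$ is smooth outside $V(a)$, so Theorem \ref{main3}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ is Corollary
\ref{conics}. Assume 3. Every non-zero prime $p$ contains a uniformizing ideal.
So $p$ is maximal and steady, and $R_p$ is a discrete valuation ring of
characteristic zero. Theorem \ref{main1} gives 1.

By \cite{Olb}, property 4 holds if and only if the localizations at non-zero
primes are discrete valuation rings and the radical of every finitely generated
ideal is finitely generated. This condition clearly implies 3. It also follows
from 3, because then $\Rad I=I+\Rad(aR)$ for every non-zero $a\in I$.
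\end{proof}

We close the section with two examples.

\begin{example}\label{cantor}
Let $D$ be the integral closure of $\Q[s]_{(s)}$ in
$\Q(s)(\sqrt{1+ns}:n\ge1)$. It is a union of finite \'etale
$\Q[s]_{(s)}$-algebras in which $s$ splits completely. So $D$ is a Pr\"ufer
domain with infinitely many maximal ideals, and each of its localizations at
them is a discrete valuation ring with uniformizer $s$. It is not noetherian,
and all its primes are steady. By Lemma \ref{ascent} the ring
$D[x_1,\dots,x_n]$ has property 3 of Theorem \ref{main1}. It is coherent of
weak dimension $n+1$, and all varieties over it have resolutions.
\end{example}

\begin{example}
Let $R$ be the ring of entire functions, a B\'ezout domain, and let
$a\in R\setminus0$. Then $C_a$ has a resolution if and only if the
multiplicities of the zeros of $a$ are bounded. Indeed, let $t$ have simple
zeros exactly at the zeros of $a$. The ring $R/tR$ is a product of fields, so
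$tR$ is uniformizing. If the multiplicities are bounded, then $\Rad(aR)=tR$.
Conversely, a generator of $\Rad(aR)$ has simple zeros and has a power
divisible by $a$. Yet $C_a$ can always be resolved over the local ring at each
single point of $\mathbb C$. For unbounded multiplicities the obstruction lies
at the other primes of $R$.
\end{example}

\section{Appendix: maximal regular sequences}

In this section the characteristic is arbitrary.

\begin{proof}[Proof of Theorem \ref{main4}]
We may assume that the base is a valuation domain $S$ dominated by $O$. Put
$w:=\wdim O$. By (G1) no regular sequence is longer than $w$. Let
$x=(x_1,\dots,x_r)$ be a regular sequence with $r<w$. We have to extend it.

Choose a finitely generated subfield $K_0\subseteq\Frac S$ such that
$A=A_0\otimes_{S_0}S$ with $A_0$ finitely presented and flat over
$S_0:=S\cap K_0$. Put $O_0:=(A_0)_{q\cap A_0}$. After enlarging $K_0$, the ring
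$O_0$ contains $x$ and, by (K2), an $O$-regular sequence of length $w$. The
extension $O_0\subseteq O$ is faithfully flat. So both sequences are regular in
$O_0$ and $\wdim O_0\le w$, whence $\wdim O_0=w$. It suffices to extend $x$ in
$O_0$. The valuation domain $S_0$ has finite rank, so we may assume that
$\Spec S$ is finite.

Every prime $P\supseteq xO$ satisfies $\wdim O_P\ge r$. Let $\mathcal P$ be the
set of those with $\wdim O_P=r$. By the formula in (K2), a member of
$\mathcal P$ is minimal among the primes of its fibre that contain $x$. There
are finitely many fibres and they are noetherian. So $\mathcal P$ is finite,
and it does not contain the maximal ideal $M$ of $O$. Choose $g\in M$ outside
all members of $\mathcal P$.

Suppose that $g$ annihilates a non-zero $z\in O/xO$, and let $P$ be a prime
minimal over the annihilator of $z$. Every finitely generated ideal in $PO_P$
has a power that annihilates $z$, and $z\ne0$ in $O_P/xO_P$. Hence $PO_P/xO_P$
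has $\Grade$ zero, and $\wdim O_P=\Grade PO_P=r$ by (G1). So
$g\in P\in\mathcal P$, a contradiction. Thus $(x_1,\dots,x_r,g)$ is regular.
\end{proof}

\end{document}
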